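# Online Manipulation of Borda Elections Is $\Sigma_2^p$-Complete

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

In a sequential election, a coalition that wants to secure a good outcome must be prepared for every vote still to come. Hemaspaandra, Hemaspaandra, and Rothe placed this online manipulation problem in PSPACE, and in $\Sigma_{2k}^p$ for $k$ manipulators, and they built artificial election systems that attain both bounds. We determine the exact complexity for the Borda rule with unweighted voters. The problem is $\Sigma_2^p$-complete under every bound on the coalition's size, and also under no bound. Hardness holds with one manipulator followed by two nonmanipulators.

We also classify the Borda problem for every fixed voting order. For all systems that depend only on pairwise margins and have a polynomial-time winner problem, we lower the level $2k$ to $\lfloor\sqrt{8k+1}\rfloor-1$, which is optimal up to a factor of two.

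## Keywords

Borda rule, computational social choice, online manipulation, polynomial hierarchy, sums of permutations

## 1. INTRODUCTION

When ballots are cast openly and one after another, a strategic voter knows the past votes but not the future ones. Hemaspaandra, Hemaspaandra, and Rothe [10] formalized this situation as *online manipulation*. Their general results [10, Theorems 3 and 4] concern election systems with a polynomial-time winner problem. For these, online manipulation is in PSPACE, and it is in $\Sigma_{2k}^p$ if at most $k$ manipulators remain. Both bounds are attained by systems that decode a boolean formula from a candidate's name.

What happens for Borda, the standard example of a scoring rule? For unweighted voters, the best bounds that we know in the literature are NP-hardness, inherited from simultaneous elections [2, 4], and the general upper bounds above. We close this gap from both sides (Theorem 3).

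- With one manipulator, Borda attains the general bound $\Sigma_2^p$, so it can replace the artificial system of [10].
- With any number of manipulators, Borda stays in $\Sigma_2^p$. So it attains none of the higher general bounds unless the polynomial hierarchy collapses.

Theorem 4 gives the exact complexity for each voting order. The upper bounds rest in part on the fact that a vote is cancelled by its reverse. That fact alone reduces the level $2k$ to $O(\sqrt k)$ for a large class of systems (Theorem 2).

*Related Work.*

For natural systems, [10] gives polynomial-time algorithms for unweighted $k$-approval and $k$-veto, and $\mathrm{P^{NP}}$-completeness for weighted veto. Online bribery is studied in [11]. Recent PSPACE-completeness results on sequential voting [3, 7] concern equilibria, whereas we ask what a coalition can guarantee.

Hardness of simultaneous Borda manipulation comes from a theorem of Yu, Hoogeveen, and Lenstra [19] on sums of two permutations, which are also studied as X-rays of permutations [1]. From their reduction we take the idea of encoding a partition problem in a few exceptional sums. Our difficulty is that an adversary first adds a permutation of her choice. We handle this by the absorbing method. The scheme of reserve, absorber, degree correction, and almost perfect matching follows work on designs [5, 8], and absorption is used for related matching problems in groups in [15].

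## 2. PRELIMINARIES

*Elections.*

Votes are unweighted total orders. With $m$ candidates, *Borda* gives $m-i$ points to the candidate in position $i$, and the candidates with the highest total win. The *margin* of $c$ over $c'$ is the number of votes preferring $c$ to $c'$ minus the number preferring $c'$ to $c$. A system is *margin-based* if the candidate set and the margins determine the winners. Borda, Copeland, maximin, and Schulze are examples.

*Vectors.*

Intervals are intervals of integers. Let $S_n$ be the set of permutations of the vector $(0,1,\dots,n-1)$. Sums of sets are Minkowski sums, and $\mathbf 1$ is the all-ones vector. We use König's theorem that a 3-regular bipartite multigraph splits into three perfect matchings.

*Complexity-Theoretic Background.*

Completeness refers to polynomial-time many-one reductions. Evaluating quantified boolean formulas with $r$ blocks, the first existential, is $\Sigma_r^p$-complete. Evaluating $\forall\exists$ formulas in conjunctive normal form is $\Pi_2^p$-complete [18]. Membership in $S_n+S_n$ is NP-complete [19]. All numbers in our auxiliary problems are written in unary.

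## 3. THE MODEL OF ONLINE MANIPULATION

We use the model of [10]. An instance lists the candidates, the votes already cast, the remaining voters, the coalition's preference order $\sigma$, and a candidate $d$. The remaining voters are described by their *order*, a word $\omega$ over $\mathsf M$ (manipulator) and $\mathsf N$ (nonmanipulator) that begins with $\mathsf M$. Each voter sees all earlier votes.

Call $c$ *good* if $c\ge_\sigma d$, and *bad* otherwise. The problem online-$\mathcal E$-UCM asks whether the manipulators can guarantee that some good candidate wins under the system $\mathcal E$. The suffix $[k]$ allows at most $k$ remaining manipulators. In the *pinpoint* variant, only $d$ is good. In the destructive variant online-$\mathcal E$-DUCM, the bad candidates are those with $c\le_\sigma d$, and none of them may win. In the *freeform* variant, $\omega$ may begin with $\mathsf N$.

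Given a finite set $S$ of integer vectors, we let the two letters act on sets of integer vectors by
$$\mathsf MX=X+S,\qquad \mathsf NX=\{x\mid x+S\subseteq X\}.$$
A word acts with its rightmost letter first. These are the dilation and erosion of mathematical morphology [17], where the following identities are standard.

PROPOSITION 1. *For each $a\ge1$, $\mathsf M^a\mathsf N^a\mathsf M^a=\mathsf M^a$ and $\mathsf N^a\mathsf M^a\mathsf N^a=\mathsf N^a$.*

PROOF. Both operators are monotone, and $\mathsf M^a\mathsf N^aX\subseteq X\subseteq\mathsf N^a\mathsf M^aX$ for every $X$. This gives both inclusions in each identity. □

## 4. GENERAL RESULTS

THEOREM 2. *Fix $k\ge1$, and let $\ell=\lfloor\sqrt{8k+1}\rfloor-1$. (1) For each margin-based system $\mathcal E$ with a polynomial-time winner problem, online-$\mathcal E$-UCM$[k]$ is in $\Sigma_\ell^p$. (2) For some such system, it is $\Sigma^p_{\lfloor\ell/2\rfloor}$-hard.*

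PROOF. We prove the first part here and the second in the appendix. Let $S$ be the set of margin vectors of single votes, and let $X$ be the set of margin vectors at which a good candidate wins. Since $S=-S$, the coalition succeeds exactly if the current margin vector is in $\omega X$.

Split $\omega$ into maximal runs of equal letters. If an inner run is no longer than either of its neighbors, Proposition 1 shortens the word and preserves its first letter. Repeat this as long as possible, and suppose that $r$ runs remain. Their lengths first increase strictly and then decrease strictly, with at most one tie, at the peak. So run $i$ has length at least $\min(i,r+1-i)$. The odd runs consist of manipulators, and hence
$$k\ \ge\sum_{i\le r,\ i\text{ odd}}\min(i,r+1-i)\ \ge\ \frac{(r+1)^2-1}{8}.$$
(The sum is $j(j+1)/2$ for $r=2j$ and $\lceil j^2/2\rceil$ for $r=2j-1$.) Thus $r\le\ell$, and one quantifier per run suffices. □

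## 5. RESULTS FOR BORDA ELECTIONS

The following is our main result.

THEOREM 3. *(1) online-Borda-UCM is $\Sigma_2^p$-complete, and so is online-Borda-UCM$[k]$ for each $k\ge1$. (2) The same holds for the destructive problems. (3) pinpoint-online-Borda-UCM is NP-complete.*

We can also say which orders are hard. The *leads* of $\omega$ are the numbers $\#\mathsf M-\#\mathsf N$ of its prefixes, including the empty prefix.

THEOREM 4. *For each fixed order $\omega$, freeform online Borda manipulation with order $\omega$ is*

1. *NP-complete if $\omega$ has a prefix in $(\mathsf{MN})^*\mathsf{MM}$ and no lead above $2$;*
2. *$\Pi_2^p$-complete if $\omega$ has a prefix in $(\mathsf{NM})^+\mathsf M$ and no lead above $1$;*
3. *coNP-complete if $\omega$ has a prefix in $(\mathsf{NM})^*\mathsf{NN}$ and no lead below $-2$;*
4. *$\Sigma_2^p$-complete if $\omega$ has a prefix in $(\mathsf{MN})^+\mathsf N$ and no lead below $-1$;*
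5. *in P otherwise.*

*The upper bounds also hold when $\omega$ is part of the input.*

From now on, $\mathsf M$ and $\mathsf N$ act with $S=S_n$. For $j\ge0$, define
$$K_j=\Big\{x\in\mathbb Z^n\ \Big|\ \sum_{i\in I}x_i\ge j\tbinom{|I|}{2}\text{ for all }I\subseteq[1,n]\Big\}.$$
In particular, $K_0$ is the nonnegative orthant. Let
$$D_1=\mathsf MK_0,\qquad D_2=\mathsf{MM}K_0,\qquad E=\mathsf{NMM}K_0.$$
Membership in $K_j$ and in $D_1$ can be tested by sorting. Membership in $D_2$ is NP-complete, because a vector with sum $n(n-1)$ is in $D_2$ exactly if it is in $S_n+S_n$.

We need two lemmas, whose proofs are deferred to the appendix. The second part of Lemma 5 is an integer counterpart of a theorem of Mao, Wang, and Wang [12] on sums of uniform random variables. It serves only as a tool here, and we prove it to keep the paper self-contained. Lemma 6 is the main technical step.

LEMMA 5. *(1) $\mathsf MK_j=K_{j+1}$ for each $j\ge1$. (2) $\mathsf{MMM}K_0=K_3$.*

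LEMMA 6. *Membership in $E$ is $\Pi_2^p$-complete.*

PROOF OF THEOREM 4. We first split the election into two independent games. Let $G$ and $B$ be the sets of good and bad candidates. We may assume that $B\ne\emptyset$. By backward induction, raising good scores and lowering bad scores never hurts the coalition. So we may assume that manipulators rank all of $G$ above all of $B$, and that nonmanipulators do the opposite. Each voter then orders $G$ and $B$ independently.

For $s\in\mathbb Z^n$, consider the game in which the voters of $\omega$ add vectors of $S_n$ to $s$. The $\mathsf M$-voters minimize the largest final coordinate, and the $\mathsf N$-voters maximize it. Let $val(\omega,s)$ be the value of this game. Suppose that $\omega$ has $\mu$ letters $\mathsf M$ and $\nu$ letters $\mathsf N$. Since $S_n=(n-1)\mathbf 1-S_n$, induction on $\omega$ gives
$$val(\omega,s)\le t\iff (t-\nu(n-1))\mathbf 1-s\in\omega K_0.\tag{1}$$
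Let $\overline\omega$ be $\omega$ with the two letters exchanged, and let $s_G$ and $s_B$ be the current scores. The coalition succeeds exactly if
$$val(\omega,s_B)+\nu|G|\ \le\ val(\overline\omega,s_G)+\mu|B|.\tag{2}$$

Next we compute $\omega K_0$ by the following table.

| $X$ | $K_0$ | $D_1$ | $E$ | $D_2$ | $K_j,\ j\ge1$ |
|---|---|---|---|---|---|
| $\mathsf MX$ | $D_1$ | $D_2$ | $D_2$ | $K_3$ | $K_{j+1}$ |
| $\mathsf NX$ | $K_0$ | $K_0$ | $K_0$ | $E$ | $K_{j-1}$ |

The entries $\mathsf NK_j$, $j\ge0$, hold because the least sum of a vector of $S_n$ over $I$ is $\binom{|I|}2$. Since $D_1\subseteq E\subseteq\mathsf NK_2=K_1$, we have $K_0\subseteq\mathsf ND_1\subseteq\mathsf NE\subseteq K_0$. Proposition 1 gives $\mathsf ME=D_2$. The other entries are definitions or Lemma 5.

Reading $\omega$ from right to left, the table assigns it a *label*, which names the set $\omega K_0$. The label's subscript, taken to be 1 for $E$, is the largest lead of $\omega$. By considering the last visit to the label $K_0$, we see that $\omega$ has label $D_2$ exactly in case 1 and label $E$ exactly in case 2. Likewise, $\overline\omega$ has label $D_2$ exactly in case 3 and label $E$ exactly in case 4. The four cases exclude one another, so at most one of the two words has such a label.

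Condition (2) says that there is an integer $t$, from a range of polynomial size, such that the left side is at most $t$ and the right side is not at most $t-1$. By (1), this is a polynomial-size disjunction. Each of its terms is the conjunction of a membership test in $\omega K_0$ and a nonmembership test in $\overline\omega K_0$. All the upper bounds follow.

For the lower bounds, we realize prescribed scores as in [4]. The votes $c>c'>c_1>\dots>c_{m-2}$ and $c_{m-2}>\dots>c_1>c>c'$ together give $c$ one point more, and $c'$ one point less, than they give each other candidate. So every score vector whose sum is divisible by $m$ can be realized up to an additive constant.

Given $x\in\mathbb Z^n$, take $n$ candidates with score vector $-x$, and two more with scores $t$ and $t'<t-|\omega|$. Choose $t'$ to satisfy the divisibility condition. The last candidate is too far behind to affect any value.

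In cases 1 and 2, let the $n$ candidates be bad and the other two good, and put $t=(\nu-\mu)(n+1)$. Then $val(\overline\omega,s_G)=t+\mu$, and (2) says that $x\in\omega K_0$. In cases 3 and 4, exchange good and bad, and put $t=(\mu-\nu)(n+1)+1$. Then (2) says that $x\notin\overline\omega K_0$. The hardness of $D_2$ and of $E$ completes the proof. □

PROOF OF THEOREM 3. An order that begins with $\mathsf M$ falls under case 1, 4, or 5 of Theorem 4, so the problem is in $\Sigma_2^p$. The order $\mathsf{MNN}$ falls under case 4 and has one manipulator.

For the destructive problems, instances with no good candidate are trivial. Otherwise the inequality in (2) becomes strict, which only shifts the thresholds by one.

In the pinpoint problem, $|G|=1$, so the right side of (2) is known. Since $\omega$ does not have label $E$, the problem is in NP. It is NP-hard already for the order $\mathsf{MM}$ [2, 4]. □

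## 6. CONCLUSIONS AND OPEN QUESTIONS

We have classified unweighted online Borda manipulation for every coalition size and every voting order. The reduction behind Lemma 6 has a very large polynomial degree, which we made no attempt to lower. For margin-based systems in general, a factor of two remains between the levels in Theorem 2, and we do not know which level is exact.

## 7. REFERENCES

[1] C. Bebeacua, T. Mansour, A. Postnikov, and S. Severini. On the X-rays of permutations. *Electronic Notes in Discrete Mathematics*, 20:193–203, 2005.

[2] N. Betzler, R. Niedermeier, and G. Woeginger. Unweighted coalitional manipulation under the Borda rule is NP-hard. In *Proc. IJCAI*, pages 55–60, 2011.

[3] C. Cleveland, B. de Keijzer, and M. Polukarov. The complexity of strategic behavior in primary elections. arXiv:2602.10290, 2026.

[4] J. Davies, G. Katsirelos, N. Narodytska, and T. Walsh. Complexity of and algorithms for Borda manipulation. In *Proc. AAAI*, pages 657–662, 2011.

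[5] M. Delcourt and L. Postle. Refined absorption: A new proof of the existence conjecture. arXiv:2402.17855, 2024.

[6] S. Ehard, S. Glock, and F. Joos. Pseudorandom hypergraph matchings. arXiv:1907.09946, 2019.

[7] E. Elkind. Subgame-perfect Nash equilibria of plurality voting with abstention: A PSPACE-completeness result for restricted ballots. arXiv:2609.24292, 2026.

[8] S. Glock, D. Kühn, A. Lo, and D. Osthus. The existence of designs via iterative absorption. *Memoirs of the AMS*, 284, 2023.

[9] M. Hall. A combinatorial problem on abelian groups. *Proc. AMS*, 3:584–587, 1952.

[10] E. Hemaspaandra, L. Hemaspaandra, and J. Rothe. The complexity of online manipulation of sequential elections. arXiv:1310.6997, 2013.

[11] E. Hemaspaandra, L. Hemaspaandra, and J. Rothe. The complexity of online bribery in sequential elections. arXiv:1906.08308, 2019.

[12] T. Mao, B. Wang, and R. Wang. Sums of standard uniform random variables. arXiv:1811.11981, 2018.

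[13] A. Marshall, I. Olkin, and B. Arnold. *Inequalities: Theory of Majorization and Its Applications*. Springer, second edition, 2011.

[14] M. Molloy and B. Reed. Near-optimal list colorings. *Random Structures & Algorithms*, 17:376–402, 2000.

[15] A. Müyesser and A. Pokrovskiy. A random Hall–Paige conjecture. arXiv:2204.09666, 2022.

[16] N. Pippenger. Superconcentrators. *SIAM Journal on Computing*, 6:298–304, 1977.

[17] J. Serra. *Image Analysis and Mathematical Morphology*. Academic Press, 1982.

[18] C. Wrathall. Complete sets and the polynomial-time hierarchy. *Theoretical Computer Science*, 3:23–33, 1976.

[19] W. Yu, H. Hoogeveen, and J. Lenstra. Minimizing makespan in a two-machine flow shop with delays and unit-time operations is NP-hard. *Journal of Scheduling*, 7:333–348, 2004.

## APPENDIX. DEFERRED PROOFS

**Proof of Theorem 2, part (2).** Let $r=\lfloor\ell/2\rfloor$, $A_i=\max(r+1-i,0)$, and $a_i=A_i+A_{i+1}$. We use $r$ runs, of lengths $a_1,\dots,a_r$, and no earlier votes. There are $r(r+1)/2\le k$ manipulators.

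As in [10], the system reads a formula with $r$ quantifier blocks from the least candidate name. The following candidates form one pair for each variable and one further pair, the *clock*. Nobody wins on malformed inputs. Let $z$ be the vector of the pairs' margins. A vote adds an arbitrary $\pm1$ vector to $z$.

For a $\pm1$ assignment $y$, let $y^i$ agree with $y$ on the first $i$ blocks and be 1 elsewhere, including at the clock. Put
$$p_i(y)=\sum_{j\le i}a_jy^j,\qquad c_i(y)=p_{i-1}(y)+A_iy^i.$$
Let $C_i(y)$ be the $\ell_\infty$-ball of radius $A_i$ around $p_{i-1}(y)$. Let $P_i$ be the union of all balls $C_i(y)$, with all points $c_i(y)$ removed.

A point of $C_i(y)$ reveals each block $j<i$ of $y$, by comparing the coordinates in that block with $a_1+\dots+a_{j-1}$. Balls whose indices differ by at least two have disjoint clock ranges, and $C_i(y')$ can meet $C_{i+1}(y)$ only in $c_i(y)$. So the sets $P_i$ are disjoint, can be recognized in polynomial time, and contain no point $c_r(y)$. Let everyone win if $z\in P_i$ for an even $i$, or if $z=c_r(y)$ for a satisfying assignment $y$. Otherwise nobody wins.

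Say that run $i$ *complies* if it chooses block $i$ of $y$ and adds $a_iy^i$. If all runs comply, the game ends at $c_r(y)$. It remains to show that if run $i$ is the first not to comply, then the other side can force $z\in P_i$.

That side can force a coordinate to end in $[c-h,c+h]$ provided that the coordinate is now within $h+A_{i+1}$ of $c$, that $h\ge A_{i+2}$, and that $c+h$ has the parity of the final margins. It does so by keeping the distance to $c$ after the subsequent runs at most $h-A_{i+2}$, $h+A_{i+3}$, $h-A_{i+4}$, and so on.

Take $c$ from $p_{i-1}(y)$ and take $h=A_i$, except in one coordinate where run $i$ failed to comply. If the run was not unanimous there, use $h=A_i-2$. If it unanimously added $-1$ where 1 was prescribed, lower both $c$ and $h$ by one. The outcome lies in $C_i(y)$ and is none of the removed points. ❑ Theorem 2

**Proof of Lemma 5.** The inclusions from left to right are clear. All the sets are closed upward, so for the converse it suffices to treat minimal vectors. A minimal vector of $K_j$ has sum $j\binom n2$. Indeed, each coordinate lies in a set $I$ whose inequality is tight, and the tight sets are closed under union because $\binom{|I|}2$ is supermodular. Let $e=(0,1,\dots,n-1)$.

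For part (1), let $x\in K_{j+1}$ be minimal and sorted. It lies in the polytope of real vectors $y$ with sum $(j+1)\binom n2$ such that, for all $i<n$,
$$y_i\le y_{i+1}\quad\text{and}\quad y_1+\dots+y_i\ge(j+1)\tbinom i2.$$
If the second inequality is tight, then $y_i\le(j+1)(i-1)<(j+1)i\le y_{i+1}$. So at a vertex, exactly one of the two is tight for each $i$.

Hence each vertex is $(j+1)\bar e$, where $\bar e$ arises from $e$ by averaging over consecutive blocks. Reversing these blocks gives $e'\in S_n$ with $2\bar e=e+e'$. Thus $(j+1)\bar e-e=(j-1)\bar e+e'$, which lies in $j$ times the convex hull of $S_n$. By convexity so does $x-e$, and therefore $x-e\in K_j$.

For part (2), call an $n\times3$ array *uniform* if it contains each of $0,\dots,n-1$ three times. By König's theorem, the row-sum vectors of uniform arrays are exactly the vectors of $S_n+S_n+S_n$. A minimal vector of $K_3$ is majorized by $3e$. By Muirhead's lemma [13], it arises from a permutation of $3e$ by repeatedly moving one unit from a larger coordinate to a smaller one. So suppose that row $i$ of a uniform array has a larger sum than row $j$. We move one unit from $i$ to $j$ by a chain of exchanges, in the spirit of Hall [9].

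In a *$y$-array*, the value $y$ occurs four times, $y+1$ occurs twice, and every other value occurs three times. Let $h$ be the least entry of row $j$. Lowering the largest entry of row $i$ by one gives a $y$-array with $y\ge h$. A *step* in a $y$-array raises an entry $y$ by one and lowers another entry $v\ge1$ of the same row by one. It preserves the row sums and gives a $(v-1)$-array.

If we can reach a $y$-array in which row $j$ contains $y$, we raise that entry and are done. Suppose that we cannot. Then row $j$ never changes, and no $h$-array is reachable. So for some $y\ge1$, a $y$-array is reachable but no $(y-1)$-array is.

In a reachable $y$-array, the four entries $y$ lie in distinct rows, since otherwise one step would give a $(y-1)$-array. Write these *special* rows as $(y,u_s,v_s)$ with $u_s\ge v_s$, for $1\le s\le4$, and call the other rows *ordinary*. Choose the array so that $\sum_s u_s$ is as large as possible.

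Temporarily replace the special rows by the three rows
$$(u_1,u_2,u_3),\qquad(v_1,v_2,v_3),\qquad(u_4,v_4,y+1).$$
Each value other than $y$ now occurs three times. By König's theorem, we can mark one entry in each row, including $u_4$, so that each of these values is marked once. Let $u_a$ and $v_b$ be the other two marked entries of the new rows. Now restore the special rows. The value $y+1$ has one unmarked entry, and each value other than $y$ and $y+1$ has two.

Call the unmarked entries among $u_s,v_s$ with $s\ne b$ *active*. There are at least four. Whenever an active entry has value $v$ and the marked entry of value $v-1$ lies in an ordinary row, call the two unmarked entries of that row active too. If this process reaches $t$ ordinary rows, there are at least $2t+4$ active entries. At most $2t$ of them lead to an ordinary row in this way, at most two have value 0, and at most one has value $y+1$. So some active entry has a value $v$ such that the marked entry of value $v-1$ lies in a special row $s'$.

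A shortest chain to such an entry starts in a special row $s\ne b$ and passes through distinct ordinary rows. Perform the steps along this chain. In row $s$, raise the first entry and lower the active one. In each ordinary row, raise the marked entry and lower the next entry of the chain. In row $s'$, raise the marked entry and lower the first entry.

If $s'\ne s$, the result is a $(y-1)$-array. If $s'=s$, the marked entry is $u_s$, because $s\ne b$. The result is then a $y$-array in which row $s$ has become $(y,u_s+1,v_s-1)$ and the other special rows are unchanged. Both outcomes are contradictions. ❑ Lemma 5

To prove Lemma 6, we need a hard problem to reduce from (Lemma 7) and a condition under which a vector is a sum of two permutations (Lemma 8).

An instance of *Seeded Partition* consists of $J$ items with integer sizes $s_1,\dots,s_J$, an integer $B$, and an odd positive integer $b\le J$, such that $\sum_j s_j=bB$. The question is whether, for every choice of $b$ items as *seeds*, the items can be partitioned into $b$ groups, each of total size $B$ and each with exactly one seed.

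LEMMA 7. *Seeded Partition is $\Pi_2^p$-hard.*

**Proof of Lemma 7.** Let $\Phi=(\forall x_1,\dots,x_a)(\exists y_1,\dots,y_e)\,\phi$, where $\phi$ has $m\ge1$ clauses. Put $k=2a+e+m$, and make $k$ even by adding an unused existential variable if necessary. Let $b=k+1$.

We first define *resources* and *requests*. The supply of resources is $m$ units of each literal, two locks for each $x_i$, and $k(a+e+m)$ coins. A request is served by granting one of its options.

| One request for each | Options |
|---|---|
| literal $\lambda$ of $x_i$ | one lock of $x_i$, together with either $m$ units of $\neg\lambda$ or one coin |
| variable $x_i$ (its *guard*) | both locks of $x_i$; or $k$ coins |
| variable $y_j$ | $k$ coins and $m$ units of one literal of $y_j$; or $k+1$ coins |
| clause | $k$ coins and one unit of one of its literals; or $k+1$ coins |

Suppose that $\Phi$ is false. Take an assignment to the $x_i$ that has no satisfying extension. Select its $a$ true literals and all requests of the other three kinds. These $k$ requests cannot be served together. Indeed, every guard must take coins, so no coin is left beyond the $k$ needed by each guard, existential variable, and clause. Thus one literal of each variable is exhausted, and each clause receives a literal that is not exhausted. This would give a satisfying extension.

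Suppose that $\Phi$ is true. Then any set of at most $k$ requests can be served. Call a selected request *costly* if it is an existential variable, a clause, or a guard for which a literal is also selected. If $a+e+m$ requests are costly, then exactly one literal of each $x_i$ is selected, and we serve the requests according to a satisfying extension. Otherwise, the guards that are not costly take their locks, and every other request takes the option that uses coins but no literals. This needs at most $k(a+e+m-1)+k$ coins.

We now encode the requests by items, at first with sizes in $\mathbb Z^8$. The *basic types* are the requests, the resources, and one *blank* type. There are two kinds of *recipes*, which are multisets of basic types:

- a request together with $b+1$ times one of its options;
- a blank together with one resource or one more blank.

Give the basic types distinct labels $1,2,\dots$. For a multiset $\kappa$ of basic types, let $f(\kappa)$ be the sum of $(1,t,\dots,t^6)$ over its labels $t$. If $\kappa$ is a recipe and $f(\kappa')=f(\kappa)$, then $\kappa'=\kappa$. To see this, note that $\kappa$ has at most three distinct labels $t_i$. The polynomial $\prod_i(t-t_i)^2$ sums to zero over $\kappa'$, so $\kappa'$ has no other labels. The Vandermonde determinant then fixes the multiplicities.

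The target size is $B=(1,\mathbf 0)$, and the items are as follows.

- There are one item for each request, $2b$ blanks, and $(b+1)c+b$ items for each resource with supply $c$. An item of basic type $t$ has size $(0,f(\{t\}))$.
- For each recipe $\kappa$, there are $2b$ *heads* of size $(1,-f(\kappa))$ and $2b$ *fillers* of size $(0,f(\kappa))$.
- One last item $\Gamma$ has the size that makes the total $bB$.

Suppose that $\Phi$ is true, and let $b$ seeds be given. Set one seed aside, choosing $\Gamma$ if it is a seed. Complete each of the other $k$ seeds to a group, using only nonseeds. Serve the requests among them, and give each the resources and a head of the corresponding recipe. Give a resource or blank seed a blank and the matching head. Give a head its filler, and a filler its head. Only $b$ items are seeds, so enough copies are available. The remaining items, including the seed set aside, have total size $B$.

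Suppose that $\Phi$ is false. Take as seeds $\Gamma$ and the $k$ requests that cannot be served, and assume that a valid partition exists. The group of a request does not contain $\Gamma$, so it has exactly one head, say for $\kappa$. If we replace its fillers by their recipes, the basic types in the group form exactly $\kappa$. Every recipe contains a request or a blank, whereas $\kappa$ contains no blank and no request but the seed. So the group has no fillers. Thus each request receives $b+1$ times one of its options. As $\lfloor((b+1)c+b)/(b+1)\rfloor=c$, these options fit within the supplies, a contradiction.

Finally, replace each size $z$ by the integer $\sum_i z_i\Theta^i$, where $\Theta$ exceeds twice the sum of the absolute values of all entries of the sizes and the target. This preserves the subsets of total size $B$, and all numbers are polynomially bounded. ❑ Lemma 7

For the next lemma, let $w$ be a sufficiently large integer, and let $L$ be an integer with $w^{1000}\le L\le2w^{1000}$. For each $i\in[-L,L]$ there is a *job* with an integer value $z_i$, where $|z_i-i|\le w$. Jobs with equal values remain distinct. Let $H$ be the 3-partite hypergraph whose parts are two copies $U$ and $V$ of $[-L,L]$ and the set of jobs. Its edges are the triples $(u,v,z)$ with $u+v+z=0$.

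Fix integers $g\in[1,w]$ and $r$. Write $\mathbf e_h$ for the unit vector of $\mathbb Z^g$ indexed by $h\bmod g$. The *invariant* of a vertex $u\in U$, a vertex $v\in V$, or a job $z$ is
$$\iota(u)=(\mathbf e_u,1,u),\qquad \iota(v)=(-\mathbf e_{-v-r},0,v),\qquad \iota(z)=(\mathbf 0,-1,z).$$
Extend $\iota$ additively, and call a multiset *balanced* if its invariant is zero. An edge whose job is congruent to $r$ modulo $g$ is balanced.

LEMMA 8. *Let $L/w^{28}\le Q\le L/w^6$, and let $X$ be a set of at most $Q/w^{21}$ vertices. Suppose that*

1. *every job outside $X$ is congruent to $r$ modulo $g$;*
2. *the vertices outside $X$ form a balanced set; and*
3. *for each multiple $g'>g$ of $g$, each residue class modulo $g'$ misses more than $Q$ jobs outside $X$.*

*Then $H-X$ has a perfect matching.*

We first show how this lemma is used.

**Proof of Lemma 6.** Membership in $\Pi_2^p$ is immediate. For hardness, take an instance of Seeded Partition, and multiply $B$ and all sizes by $2b$. Write $b=2\beta+1$ and $I=[-\beta,\beta]$. Put
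$$r_0=\sum_j|s_j|+b|B|+2b^2.$$
Let $p$ be the least prime that exceeds $(b+1)r_0$ and $J$ and is large enough to serve as $w$ in Lemma 8. Put $w=p$, $q=p^{999}$, $L=qp+\beta$, and $n=2L+1$. Modulo $p$, the interval $[-L,L]$ consists of $2q$ copies of every residue and one further copy of $I$.

Define a multiset of *offsets*. Take $2q$ copies of $[-(p-1)/2,(p-1)/2]$, remove $J-b$ copies of $-B$, and add one offset $s_j-B$ for each item $j$. There are $n$ offsets, their sum is zero, and each has absolute value less than $p$. The reduction outputs the vector $x$ that has a coordinate $L-\gamma$ for each offset $\gamma$. This takes polynomial time.

The sum of $x$ is $\binom n2$. So $x\in E$ exactly if $x+\pi\in S_n+S_n$ for every $\pi\in S_n$. Center the three permutations at zero. The condition then says that for every bijection $i\mapsto\gamma_i$ from $[-L,L]$ to the offsets, the hypergraph $H$ with $z_i=i+\gamma_i$ has a perfect matching.

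Given $r$, define the *length* of a job $z$ to be $z-r$ modulo $p$. We view jobs as arcs of that length on $\mathbb Z_p$ in two ways. Both use the Euler decomposition: if outdegree minus indegree equals a multiset of sources minus a multiset of sinks, then the arcs split into closed walks and possibly empty walks that join the sources to the sinks.

*First view.* Job $i$ is the arc from $r-i$ to $\gamma_i$. The sources are the elements of $r+I$ and $J-b$ copies of $-B$. The sinks are the numbers $s_j-B$. So there is one walk for each item $j$, and its length is
$$s_j\ \text{ if it starts at }-B,\qquad s_j-B-r-t\ \text{ if it starts at }r+t,\ t\in I.\tag{3}$$
We regard the $b$ items of the second kind as seeds, indexed by $t\in I$.

*Second view.* A job in an edge $(u,v,z)$ is the arc from $u$ to $-v-r$. For a perfect matching, the sources are $I$ and the sinks are $I-r$.

Suppose first that some choice of seeds admits no partition. Let $r=r_0$. Choose the bijection so that, in the first view, the seeds' offsets get the tails $r+I$, the other items' offsets get the tail $-B$, and all other arcs are loops. The residue counts above allow exactly this. Each item is now one job, with the length given in (3), and all other jobs have length zero.

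Assume that there is a perfect matching. In the second view it gives $b$ walks from $I$ to $I-r$. Suppose that one of them runs from $\alpha$ to $\alpha'-r$ and contains the set $G$ of items, with $k$ seeds whose indices sum to $T$. Then
$$(k-1)r\equiv\sum_{j\in G}s_j-kB-T+\alpha-\alpha'\pmod p.$$
The right side has absolute value less than $r$, and the left side at most $br$. So the two sides are equal, which forces $k=1$ and $|\sum_{j\in G}s_j-B|\le3\beta$. This difference is a multiple of $2b$, so it is zero. The items on none of the $b$ walks are nonseeds of total size zero, and we add them to any group. This gives a valid partition, a contradiction. Hence $x\notin E$.

Suppose now that every choice of seeds admits a partition, and fix any bijection. We first note that $p$ is the only modulus that can matter. If $g'$ does not divide $p$, then $p$ consecutive integers are not equidistributed modulo $g'$. So there are two residue classes whose numbers of offsets differ by at least $2q-2J$. For every $r$, the corresponding counts for the numbers $r-i$ differ by at most one. It follows that
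$$z_i\not\equiv r\pmod{g'}\quad\text{for at least }q-J\text{ jobs.}\tag{4}$$

If every residue class modulo $p$ misses more than $L/p^{28}$ jobs, then by (4), Lemma 8 applies with $g=1$, $X=\emptyset$, and $Q=L/p^{28}$.

Otherwise, choose $r$ such that at most $L/p^{28}$ jobs have nonzero length. The first view determines $b$ seeds, and we take a valid partition for them. Replace each item by the jobs on its walk, and add the jobs on closed walks to any one group. By (3), the group of seed $t$ has total length $-r-t$.

Define a permutation $\alpha\mapsto\alpha'$ of $I$ by $\alpha'=-\alpha-\beta$ for $\alpha\le0$ and $\alpha'=\beta+1-\alpha$ for $\alpha>0$. The differences $\alpha-\alpha'$ run through $I$. For each $\alpha$, lay the jobs in the group of seed $t=\alpha-\alpha'$ end to end on $\mathbb Z_p$, starting at $\alpha$. This walk ends at $\alpha'-r$. So all jobs now have tails, and the resulting arcs have sources $I$ and sinks $I-r$.

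Greedily put the jobs of nonzero length into disjoint edges $(u,v,z)$, with $u$ congruent to the job's tail. This is possible because each job lies in at least $L/(2p)$ such edges. Let $X$ be the set of vertices used. The other jobs are loops, so the placed arcs alone have sources $I$ and sinks $I-r$. Hence, outside $X$, each residue occurs equally often as $u$ and as $-v-r$. The three parts have equally many vertices outside $X$, with total value zero. So these vertices form a balanced set. By (4), Lemma 8 applies with $g=p$ and $Q=L/p^6$.

In both cases $H$ has a perfect matching, so $x\in E$. ❑ Lemma 6

**Proof of Lemma 8.** We work in $H-X$ throughout, and all implicit constants are absolute. We begin with three observations.

First, two vertices lie in at most $2w+1$ common edges. Each vertex lies in at least $L/(4w)$ edges that are otherwise pairwise disjoint.

Second, we can realize invariants while avoiding any given $Q$ vertices. An edge through $x$ supplies two vertices of total invariant $-\iota(x)$, and repeating this gives four of total invariant $\iota(x)$. If $g$ divides $t$ and $|t|\le3L+w$, then $(\mathbf 0,0,t)$ is a sum of two differences $\iota(u)-\iota(u')$. So it is the invariant of a set of twelve vertices.

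Third, every balanced multiset splits into triples $(u,v,z)$ whose *defects* $u+v+z$ are multiples of $g$ and sum to zero.

The following claim is our basic tool. We use it to build an absorber (Claim 10) and to match almost all other vertices (Claim 11).

CLAIM 9. *Let $A$ be a balanced multiset of at most $w$ vertices. Let $F$ be a set of at most $Q/2$ vertices, and let $\mathcal F$ be a set of edges with maximum degree at most $L/w^6$. There are sets $\mathcal M^+$ and $\mathcal M^-$ of $O(w^4)$ edges outside $\mathcal F$ with the following properties.*

- *Each vertex of $A$ lies in as many edges of $\mathcal M^+$ as its multiplicity, and in no edge of $\mathcal M^-$.*
- *Each other vertex used, called an inner vertex, is outside $F$ and lies in exactly one edge of each set.*

**Proof of Claim 9.** Call a job *available* if it is outside $X\cup F\cup A$ and has not yet been chosen. We will choose $O(w^4)$ jobs, so at most $Q$ jobs outside $X$ are ever unavailable. An ordered pair $(z,z')$ of jobs has *difference* $z-z'$. It is *central* if $|z|,|z'|\le L/2$.

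*Step 1: Representing numbers by pairs.* For each real $t$ with $|t|\le0.21L$, there are at least $L/w^2$ disjoint available central pairs with a common difference within $2w+1$ of $t$. Indeed, choose an integer $t_0\ne0$ within 1 of $t$. Among the pairs $(z_{i+t_0},z_i)$ with $|i|\le L/5$, we can select at least $L/10$ that are disjoint and available. They have at most $4w+1$ distinct differences.

Taking $t=2w+2$ gives such a supply of pairs with a difference $d\in[1,4w+3]$. Note that $g$ divides $d$.

We claim that every multiple $t$ of $g$ with $|t|\le2wL$ is the total difference of $O(w^3)$ disjoint available pairs, each with difference at most $L/4$ in absolute value.

To see this, collect pairs one at a time, and let $\Sigma\subseteq g\mathbb Z/d\mathbb Z$ be the set of subset sums of their differences. If $\Sigma$ is not the whole group, its stabilizer is $g'\mathbb Z/d\mathbb Z$ for a multiple $g'>g$ of $g$. By hypothesis 3, the available jobs are not all congruent modulo $g'$. So two of them that are consecutive in index order are incongruent. They differ by at most $2Q+2w+1\le L/4$, and adding this pair enlarges $\Sigma$. After at most $d$ pairs, $\Sigma$ is the whole group.

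Subtract a suitable subset sum from $t$, leaving a multiple $t_1$ of $d$ with $|t_1|\le4wL$. Next take $h=20wd$ central pairs with a common difference $t_1/h+O(w)$. What remains is a multiple of $d$ of size $O(w^3)$, and pairs of difference $\pm d$ supply it.

*Step 2: Auxiliary paths.* Split $A$ into triples $(u_j,v_j,\zeta_j)$, $1\le j\le k$, with defects $\delta_j$ divisible by $g$. For $0<j<k$, choose by Step 1 a list $W_j$ of pairs with total difference $\delta_1+\dots+\delta_j$. Let $W_0$ and $W_k$ be empty.

For each $j$ we build an abstract path. Its nodes alternate between a $U$-side and a $V$-side, and each node $x$ has an integer label $\ell(x)$. Each link carries a job, and this job and the two labels at the link's ends sum to zero. The links have signs $+,-,\dots,+$. The first node is on the $U$-side and has label $u_j$. The jobs, in order, are these:

1. five new central pairs, each of difference $-u_j/5+O(w)$;
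2. the pairs of $W_{j-1}$, the reversed pairs of $W_j$, and the reverses of the fifteen pairs in items 1 and 4;
3. the job $\zeta_j$, with sign $+$;
4. ten new central pairs, each of difference $-(v_j+\zeta_j)/10+O(w)$.

A pair $(z,z')$ occupies two consecutive links, with $z$ on the positive one and $z'$ on the negative one. Before $\zeta_j$, it adds its difference to the $U$-label. After $\zeta_j$, it subtracts its difference from the $V$-label. The differences sum to $-\delta_j$, so the last label is $v_j$. Over all paths, each chosen job occurs once with each sign.

In item 2, the $U$-label is $O(w)$ both at the start and at the end. Order these pairs by always moving toward zero when possible. The $U$-label then stays within $L/4+O(w)$ of zero. In items 1 and 4, the labels on one side stay within $L+O(w)$ of zero, and the pairs are central. So all labels have absolute value at most $1.6L$.

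*Step 3: Turning the paths into edges.* Independently for each node $x$, choose a job $a_x$ whose index is uniformly random within $L/100$ of $-\ell(x)/2$. Let $x'$ be the vertex of value $-\ell(x)-a_x$ on the side opposite to $x$. For a link $e=xy$ with job $z$, where $x$ is on the $U$-side, define
$$u_e=\ell(x)+a_x-a_y,\qquad v_e=\ell(y)+a_y-a_x.$$
These values lie in $[-L,L]$, since $x'$ is within $L/40$ of $-\ell(x)/2$, and $u_e$ and $v_e$ are within $L/40$ of $-z/2$.

Take the edge $(u_e,v_e,z)$ with the sign of $e$. Take the edges $(u_e,x',a_y)$ and $(y',v_e,a_x)$ with the opposite sign. For each end node $x$, take with sign $+$ the edge formed by $x'$, $a_x$, and the vertex of $A$ that $x$ represents. Then each of $x'$, $a_x$, $u_e$, and $v_e$ occurs once with each sign.

It remains to ensure that these new vertices are distinct and unused, that they lie outside $X\cup F\cup A$, and that the edges avoid $\mathcal F$. Each $a_x$ takes any given value with probability $O(w/L)$. The value of a new vertex, and the difference of the values of two new vertices in the same part, has coefficient $\pm1$ on some $a_x$. So the first requirements fail with probability $O(w^9/L+w^5Q/L)$.

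For each edge, we can fix all but one of the random choices so that one of its vertices is fixed and another takes each value with probability $O(w/L)$. So the edge is in $\mathcal F$ with probability $O(w^{-5})$. The total failure probability is $O(1/w)<1$. ❑ Claim 9

Put each vertex into a set $R_0$ independently with probability $w^{-55}$. By Chernoff's bound, we can fix an outcome with two properties. We have $|R_0|=O(L/w^{55})$, and each vertex lies in at least $L/w^{112}$ otherwise disjoint edges whose other two vertices are in $R_0$. Greedily extend $R_0$ to a disjoint union $R$ of at most $|R_0|$ edges. Then $R$ is balanced.

CLAIM 10. *There is a set $Y$, disjoint from $R$ and with $|R\cup Y|\le Q/w^{21}$, such that $R'\cup Y$ has a perfect matching for every balanced $R'\subseteq R$.*

**Proof of Claim 10.** Fix one job, and one vertex of $U$ in each residue class modulo $g$. The *tokens* are the invariants of these $g+1$ vertices, the vectors $\tau_j=(\mathbf 0,0,2^jg)$ with $j\ge0$ and $2^jg\le3L+w$, and the negatives of all these. The $g+1$ invariants and $\tau_0$ are linearly independent. By binary expansion, each $-\iota(x)$ is a sum of $O(\log L)$ tokens that includes at most one of $\pm\tau_j$ for each $j$.

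A *port* for a token is a set of at most twelve vertices whose invariant is that token. We choose all ports disjoint from each other and from $R$. We define balanced sets of three kinds, called *pieces*.

1. For each $x\in R$, create ports for the tokens in the expansion of $-\iota(x)$. These ports and $x$ form a piece.
2. For each $j$ except the largest, and for each sign, create $|R|$ *carry pieces*. Each consists of three new ports, for $\pm\tau_j$, $\pm\tau_j$, and $\mp\tau_{j+1}$.
3. For each pair of tokens $\pm\tau$, take a superconcentrator. This is an acyclic digraph, of size linear in its number of inputs and outputs, in which any equally large sets of inputs and outputs are joined by vertex-disjoint paths [16]. Use as inputs the $\tau$-ports created in items 1 and 2, use as outputs the $(-\tau)$-ports created there, and delete any surplus terminals. Give each other node a new entry port for $-\tau$ and a new exit port for $\tau$. These two ports form a piece. For each arc, the exit port or input at its tail and the entry port or output at its head also form a piece.

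Let $R'\subseteq R$ be balanced. We show that the union of $R'$ and all ports can be partitioned into pieces. Start with the pieces of the vertices of $R'$ and all carry pieces. The ports of the vertices of $R\setminus R'$ are left *free*, and their tokens sum to zero.

By linear independence, each token other than the $\pm\tau_j$ has as many free ports as its negative. Let $n_j$ be the number of free $\tau_j$-ports minus the number of free $(-\tau_j)$-ports. Then $\sum_j n_j2^j=0$ and $|n_j|\le|R|$.

Process $j=0,1,\dots$ in turn. When all earlier counts are zero, $n_j$ is even. Discard $|n_j|/2$ carry pieces of the opposite sign, which frees their ports. This makes $n_j$ zero and adds half its old value to $n_{j+1}$. No count ever exceeds $2|R|$ in absolute value, so there are enough carry pieces. The last count becomes zero as well.

Now every token has as many free ports as its negative. Join them by disjoint paths in the superconcentrators. The pieces of the arcs on these paths and of the nonterminal nodes off these paths complete the partition.

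There are $O(|R|\log L)$ pieces, each with $O(\log L)\le w$ vertices. Apply Claim 9 to each piece in turn, with $F$ the set of all vertices used so far. Let $Y$ consist of all ports and all inner vertices. Then
$$|R\cup Y|=O(|R|w^4\log L)\le L/w^{49}\le Q/w^{21},$$
which also justifies all the greedy choices. To match $R'\cup Y$, use $\mathcal M^+$ for the pieces in the partition and $\mathcal M^-$ for all other pieces. ❑ Claim 10

Let $Z$ be the set of vertices outside $X\cup R\cup Y$. Taking $R'=\emptyset$ shows that $Y$ is balanced, and hence so is $Z$.

CLAIM 11. *There is a matching inside $Z$ that covers all but $O(L^{4/5})$ vertices of $Z$.*

**Proof of Claim 11.** Give each edge $(u,v,z)$ the multiplicity $\rho=\max(|u|,|v|,|z|)$. If $z_i=i$ held for all $i$, a vertex of absolute value $t$ would have degree
$$t(t+1)+2\sum_{j=t+1}^Lj=L(L+1)$$
in $H$. The actual job values change this by $O(wL)$. At most $2Q/w^{21}$ vertices are outside $Z$, so all degrees in $H[Z]$ are $L^2+O(LQ/w^{20})$. Let $D$ be the largest of them. We will adjust the multiplicities so that all degrees equal $D$.

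Let the multiset $\Delta$ contain each $x\in Z$ with multiplicity $D-\deg(x)$. It is balanced, because $Z$ and all edges are. Its multiplicities are at most $\theta=L^2/w^{15}$. Split it into triples $T_1,\dots,T_s$ with defects divisible by $g$, where $s=O(L^2Q/w^{20})$. Order the triples greedily so that all partial sums $t_j$ of their defects satisfy $|t_j|\le3L+w$.

For $0<j<s$, choose sets $C_j^+,C_j^-\subseteq Z$ of twelve vertices each, with invariants $(\mathbf 0,0,\pm t_j)$. Avoid the vertices that have already been chosen at least $\theta$ times, of which there are $O(Q/w^5)$. Let $C_0^\pm$ and $C_s^\pm$ be empty. Then
$$\Delta=\sum_{j=1}^s(T_j+C_{j-1}^++C_j^-)-\sum_{j=1}^{s-1}(C_j^++C_j^-).$$
Each term is a balanced multiset of bounded size, and each vertex occurs $O(\theta)$ times in all the terms together.

Apply Claim 9 to each term in turn. For a term of the first sum, add $\mathcal M^+-\mathcal M^-$ to the multiplicities. For a term of the second sum, subtract it. In each application, $F$ consists of $R\cup Y$ and the vertices that have already been inner at least $\theta$ times. The set $\mathcal F$ consists of the edges with $\rho<2L/w^8$ and the edges already used at least $L/w^8$ times.

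These choices are allowed. We have $|F|=|R\cup Y|+O(sw^4/\theta)=O(Q/w)$. Each vertex lies in $O(\theta)$ used edges, counted with repetition. So $\mathcal F$ has maximum degree $O(L/w^7+\theta w^8/L)=O(L/w^7)$.

The resulting multiplicities lie in $[0,2L]$. Every vertex of $Z$ has degree $D$, and any two vertices share $O(wL)\le D^{0.55}$ edges. Add a private fourth vertex to each copy of each edge, so that no edge is repeated.

We now use a theorem of Molloy and Reed [14], in the form stated in [6]. For fixed $k\ge2$, fixed $\delta\in(0,1)$, and large $D$, the edges of a $k$-uniform hypergraph with maximum degree at most $D$ and maximum codegree at most $D^\delta$ split into at most $D+D^{1-(1-\delta)/k}\log^5D$ matchings.

With $k=4$ and $\delta=0.55$, our $D|Z|/3$ edges split into $D(1+O(L^{-1/5}))$ matchings. The largest of them is as required. ❑ Claim 11

Take the matching of Claim 11. It leaves $O(L/w^{200})$ vertices of $Z$ uncovered. Each of them lies in at least $L/w^{112}$ otherwise disjoint edges into $R_0$, so we can cover them all greedily by disjoint edges of this kind.

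Let $R'$ be the unused part of $R$. The uncovered vertices are exactly those of $R'\cup Y$, and this set is balanced. Since $Y$ is balanced, so is $R'$. Claim 10 completes the perfect matching. ❑ Lemma 8
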